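\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}\newcommand{\bR}{\mathbf{R}}
\newcommand{\bV}{\mathbf{V}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\vg}{\mathbf{g}}\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}\newcommand{\one}{\mathbf{1}}
\newcommand{\vzeta}{\boldsymbol{\zeta}}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\E}{\mathbb{E}}
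\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Robust Uncertainty Relations and Recovery at Linear Sparsity for Pairs of General Signal Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an uncertainty relation for a fixed dictionary in which $n_a$ columns are prescribed and $n_b$ further columns are drawn at random. For a pair of general signal sets with $N$ elements and coherence $d$, it shows that basis pursuit succeeds when $n_ad^2\log N$ and $n_bd^2\log(eN/n_b)$ are below an absolute constant and mild side conditions hold. This improves the robust sparsity threshold of Kuppinger, Durisi, and B\"olcskei in three respects. On the random part of the support, $\log N$ is replaced by $\log(eN/n_b)$. The coefficients on that part may be chosen adversarially. No spectral norm has to be bounded. In particular, every deterministic $M\times N$ dictionary of coherence $O(1/\sqrt M)$ permits the recovery of all vectors on most supports of size proportional to $M/\log(eN/M)$. At fixed redundancy this is linear in $M$, whereas earlier coherence-based guarantees stop at $M/\log M$. On the prescribed part of the support, neither the logarithm nor the randomness of the phases can be removed.
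\end{abstract}

\section{Introduction and Outline}

Uncertainty relations limit how concentrated a signal can be in two signal sets at once, and thereby determine when a sum of two sparse components can be separated. The relations for the Fourier-identity pair~\cite{DS} and for two orthonormal bases (ONBs)~\cite{EB} were extended to two general signal sets by Kuppinger, Durisi, and B\"olcskei~\cite{KDB}. In dimension $M$, their deterministic recovery guarantees reach sparsity levels of order $\sqrt M$. Their probabilistic guarantee~\cite[Thm.~6]{KDB} reaches the order $M/\log M$ at fixed redundancy. Experiments suggest that many deterministic dictionaries do better and allow sparsity proportional to $M$, as Gaussian matrices do~\cite{Monajemi}. We prove that this order is attained by every dictionary of bounded redundancy and coherence $O(1/\sqrt M)$, and we strengthen~\cite[Thm.~6]{KDB} accordingly.

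We fix the setting before describing the results.

\subsection{The Recovery Problem}

A dictionary is a matrix $\bD\in\C^{M\times N}$, $N\ge M$, with unit-norm columns. Its coherence $d$ is the largest modulus of an inner product between two different columns. Given $\vy=\bD\vx$, one tries to find the sparse vector $\vx$ by solving
\[
(\text{P0})\quad\text{minimize }\norm{\vz}_0\quad\text{subject to }\bD\vz=\vy,
\]
or by solving the convex program known as basis pursuit,
\[
(\text{BP})\quad\text{minimize }\norm{\vz}_1\quad\text{subject to }\bD\vz=\vy.
\]
We say that a program \emph{recovers} $\vx$ if $\vx$ is its only solution. A sparsity threshold is \emph{deterministic} if it covers all supports of a given size, and \emph{robust} if it covers most of them.

As in~\cite{KDB}, $\cD(d,a,b)$ is the class of dictionaries $\bD=[\bA\ \bB]$ of coherence $d>0$ whose parts $\bA\in\C^{M\times N_a}$ and $\bB\in\C^{M\times N_b}$ have coherence $a$ and $b$. We do not need to assume $a\le b$. The support of $\vx$ consists of $n_a$ prescribed columns of $\bA$ and $n_b$ random columns of $\bB$.

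\subsection{Contributions}

Theorem~\ref{thm:ur} is an uncertainty relation in the $\ell_1$-norm. It says that a random set of columns captures little more than its proportional share of the mass of a kernel vector, simultaneously for all kernel vectors.

From it we derive our main result, Theorem~\ref{thm:main}. Up to absolute constants, its hypotheses are weaker than those of~\cite[Thm.~6]{KDB} and its conclusion is stronger. The factor $\log N$ in the bound on $n_b$ becomes $\log(eN/n_b)$, the spectral norms of $\bA$ and $\bB$ disappear, and BP succeeds for all coefficient values on the random part of the support at once. If the whole support is random, the coefficients need no randomness at all (Corollary~\ref{cor:random}).

We also show that the uncertainty relation has the best possible order when $d=O(1/\sqrt M)$, and that the logarithm and the random phases are needed on the prescribed part. Our constants are not optimized and are worse than those in~\cite{KDB}, so the gain in sparsity is asymptotic. Orthogonal matching pursuit is not treated.

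\subsection{Notation}

We write $[N]=\{1,\dots,N\}$ and $\Lambda^c=[N]\setminus\Lambda$, and we identify columns with their indices. The subvector $\vv_\Lambda$ and the column submatrix $\bD_\Lambda$ are indexed by $\Lambda$, and $\one_\Lambda$ is the indicator vector of $\Lambda$. For a matrix $\bX$, the block with rows $\Lambda$ and columns $\Lambda'$ is $\bX_{\Lambda,\Lambda'}$, where a dot stands for all indices. The spectral norm is $\norm{\bX}$. Throughout,
\[
\bG=\bD^H\bD,\qquad \bH=\bG-\bI.
\]
A \emph{random $n$-subset} of a set is uniformly distributed over its subsets of size $n$. Logarithms are natural, $[x]^+=\max\{x,0\}$, and $c,C$ are positive absolute constants.

\section{Uncertainty Relations}

\subsection{A Brief Review of Earlier Work}

Suppose that one signal is a combination of $n_a$ columns of $\bA$ and also of $n_b$ columns of $\bB$. By~\cite[Lem.~1]{KDB},
\begin{equation}\label{eq:kdb}
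n_an_bd^2\ge[1-a(n_a-1)]^+\,[1-b(n_b-1)]^+.
\end{equation}
The deterministic thresholds of~\cite{KDB} were later refined and extended to several sub-dictionaries~\cite{LZ}. The relation~\eqref{eq:kdb} itself leaves no room for improvement. Indeed, if it holds with equality and $n_a,n_b\ge1$, consider the matrix with unit diagonal, entries $-a$ and $-b$ within two blocks of sizes $n_a$ and $n_b$, and entries $-d$ between them. It is positive semidefinite and singular, so it is the Gram matrix of a dependent set of unit vectors.

Random supports allow much larger sets. Cand\`es and Romberg~\cite{CR} proved robust uncertainty relations for pairs of ONBs with logarithmic losses. Tropp obtained linear independence of random spikes and sines~\cite{TroppSS}, and uncertainty relations for generic signals~\cite{TroppGap}, at sparsity proportional to $M$. These linear-size results do not give recovery by BP. For BP to recover all vectors supported on $\Omega$, it is necessary and sufficient that $\norm{\vv_\Omega}_1<\norm{\vv}_1/2$ for all nonzero $\vv\in\ker\bD$~\cite[Ch.~4]{FR}. A null space property on most supports of size $n$ is derived from coherence in~\cite{CH}, but under the assumption $d=O(n^{-2})$.

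The closest result is due to Chen, Zhang, Ji, Dong, and Liu~\cite{Chen}. They keep a fixed fraction of the rows of a unitary matrix with entries $O(1/\sqrt N)$, chosen at random, and prove the null space property on random supports of linear size. Their construction uses a fresh, independent batch of rows at each step, so it does not apply to a fixed dictionary.

\subsection{A Novel Uncertainty Relation for Partly Random Supports}\label{sec:ur}

In this subsection $\bD$ may be any complex $M\times N$ matrix with $N\ge3$, normalized or not. Let $T\subset[N]$ be a possibly empty set of linearly independent columns. For $\Omega\subset T^c$ define
\[
\cK=\{\vv\in\ker\bD:\norm{\vv_{T^c}}_1\le1\},\qquad Z(\Omega)=\max_{\vv\in\cK}\norm{\vv_\Omega}_1.
\]
Thus $\norm{\vv_\Omega}_1\le Z(\Omega)\norm{\vv_{T^c}}_1$ on $\ker\bD$. The set $\Omega$ will be drawn from a fixed set $J\subset T^c$. The relevant parameters are
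\begin{align*}
\tau&=\max_{j\notin T}\max\bigl\{\norm{\bG_{T,j}}_2,\ \norm{\bG_{T,T}^{-1}\bG_{T,j}}_2\bigr\}\qquad(\tau=0\text{ if }T=\emptyset),\\
\varphi(x)&=\max\bigl\{\norm{\bH_{j,\Lambda}}_2:\ j\notin T,\ \Lambda\subset T^c,\ |\Lambda|\le x\bigr\}\qquad(x\ge0),
\end{align*}
and
\[
\mu=\varphi(1),\qquad \beta=\mu+\tau^2,\qquad \nu_n=\max_{l\in[n]}\Bigl(\frac nl\Bigr)^{1/4}\varphi(l),\qquad h=\max_{j\notin T}\norm{\bH_{j,J}}_2.
\]
For a dictionary, $\mu$ is the coherence of $\bD_{T^c}$ and $h\le\norm{\bD_J}$. In all cases $\varphi(l)\le\mu\sqrt l$, and hence
\begin{equation}\label{eq:numu}
\nu_n\le\mu\sqrt n.
\end{equation}

\begin{thm}\label{thm:ur}
Let $\Omega$ be a random $n$-subset of $J$, where $n\ge1$. Put $p=n/|J|$ and
\[
\eta=\min\Bigl\{\nu_n\sqrt{\log(eN/n)},\ h\sqrt{p\log N}+\mu\log N\Bigr\}+\tau\sqrt{\log N}.
\]
Every $\vv\in\cK$ satisfies $\norm{\vv_{T^c}}_\infty\le\beta$, so that $Z(\Omega)\le n\beta$ always. Moreover, if $\beta>0$, then for all $t\in(0,1]$,
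\begin{equation}\label{eq:ur}
\Prob\{Z(\Omega)>p+C\eta+t\}\le2\exp\Bigl(-\frac{t^2}{3\beta}\Bigr).
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:ur}.
\end{IEEEproof}

To compare with~\eqref{eq:kdb}, let $T$ lie in $\bA$ and let $J$ index $\bB$. Outside the event in~\eqref{eq:ur}, every identity $\bA_T\vu=\bB\vw$ forces $\norm{\vw_\Omega}_1\le(p+C\eta+t)\norm{\vw}_1$. When this factor is small, no nonzero signal built from $T$ has a representation in $\bB$ that is even approximately supported on $\Omega$.

The proof rests on the following estimate, in which the matrix and the support are both deterministic.

\begin{lem}\label{lem:width}
Let $U\subset T^c$ and $m\in[N]$. Let $\vg\in\R^N$ have independent standard Gaussian entries on $U$ and vanish elsewhere. If $\nu\ge\nu_m$ and $\nu\ge\max_{j\notin T}\norm{\bH_{j,U}}_2$, then
\[
\E\max_{\vv\in\cK}|\vg^H\vv|\le C\Bigl(\nu\sqrt{\log(eN/m)}+\tau\sqrt{\log N}\Bigr).
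\]
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:width}.
\end{IEEEproof}

The passage from such an estimate to a null space property, by Gaussian comparison and concentration, is the scheme of~\cite{Chen}. The underlying use of symmetrization and comparison to sample $\ell_1$-norms goes back to Talagrand~\cite{Tal}. The new ingredient is Lemma~\ref{lem:width}. We reveal $\vg$ as a Brownian motion and continually subtract vectors from the row space of $\bD$, so that coordinates slow down as they grow. Walks that slow down or freeze endangered constraints come from discrepancy theory~\cite{Bansal,LM}, and grading them by levels is an idea of Bansal~\cite{Bansal}. Here coherence alone allows any $l$ coordinates to be slowed to speed $\mu\sqrt l$, even if the corresponding columns are linearly dependent.

Theorem~\ref{thm:ur} also yields the linear sparsity guarantee of~\cite{Chen}, although with a worse dependence on the sampling fraction and the entry bound; see Appendix~\ref{app:unitary}.

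Now take a dictionary with $d=O(1/\sqrt M)$ and $M$ large, and let $T=\emptyset$ and $J=[N]$. By~\eqref{eq:numu} and~\eqref{eq:ur}, most $n$-subsets satisfy $Z(\Omega)\le1/4$ as long as $n\log(eN/n)$ is a small multiple of $M$. No matrix achieves a better order.

\begin{prop}\label{prop:opt}
Let $T=\emptyset$. If $Z(\Omega)\le1/4$ for at least half of the $n$-subsets of $[N]$, then $n\log(N/(4n))\le6M$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:opt}.
\end{IEEEproof}

\section{Robust Sparsity Thresholds}

\subsection{A Brief Review of Earlier Work}

The following theorem extends the two-ONB results of~\cite{CR,TroppCond} and is the one we improve.

\begin{thm}[{\cite[Thm.~6]{KDB}}]\label{thm:old}
Let $\bD\in\cD(d,a,b)$, $N\ge3$, $s\ge1$, and $\gamma\in[0,1]$. Let the support of $\vx$ consist of $n_a$ prescribed columns of $\bA$ and a random $n_b$-subset of the columns of $\bB$, where
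\begin{align}
6\sqrt{2n_ad^2s\log N}+2(n_a-1)a&\le(1-\gamma)e^{-1/4},\label{eq:oldA}\\
24\sqrt{n_bb^2s\log N}+\frac{4n_b}{N_b}\norm{\bB}^2+2\sqrt{\frac{n_b}{N_b}}\norm{\bA}\norm{\bB}&\le\gamma e^{-1/4}.\label{eq:oldB}
\end{align}
Let the nonzero entries of $\vx$ be jointly continuous. If $n_a+n_b<d^{-2}/2$, then (P0) recovers $\vx$ with probability at least $1-N^{-s}$. If, in addition, all their phases are independent and uniform and
\begin{equation}\label{eq:oldBP}
8(n_a+n_b)d^2(s+1)\log N<1,
\end{equation}
then both (P0) and BP recover $\vx$ with probability at least $1-3N^{-s}$.
\end{thm}

Pope, Bracher, and Studer~\cite{PBS} made these conditions less restrictive and treated partly known supports. For a single dictionary and a random support of size $n$, conditions of the form $d\log N\le c$ and $n\norm{\bD}^2\log N\le cN$ appear in~\cite{TroppNorms,CP}. Ruetz and Schnass~\cite{RS} refined them and allowed nonuniform supports. All of these guarantees for $\ell_1$-minimization assume random signs or phases, involve a spectral norm, and stop at the order $M/\log N$ when $N\ge2M$. At linear sparsity, Dudeja, Sen, and Lu~\cite{DSL} proved universality of strongly convex regularized least squares for randomly signed matrices, under entrywise conditions on all powers of $\bG$. Their result concerns asymptotic estimation error rather than exact recovery.

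\subsection{Novel Robust Sparsity Thresholds for Pairs of General Signal Sets}

Our condition on the random part of the support is
\begin{equation}\label{eq:B}
n_b\kappa^2\log\frac{eN}{n_b}\le c\qquad\text{and}\qquad\kappa\min\{n_b,\,s\log N\}\le c,
\end{equation}
with $\kappa=b$ for (P0) and $\kappa=d$ for BP. The second inequality governs the failure probability.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $\bD\in\cD(d,a,b)$, $s\ge1$, and $n_a,n_b\ge1$. Let $T$ be any set of $n_a$ columns of $\bA$, and let $\Omega$ be a random $n_b$-subset of the columns of $\bB$. Assume that
\begin{equation}\label{eq:A}
(n_a-1)a\le\frac12,\qquad n_ad^2s\log N\le c,\qquad n_b\le\frac{N_b}4.
\end{equation}
\begin{enumerate}
\item Suppose that~\eqref{eq:B} holds with $\kappa=b$. Let $\vx$ have support $T\cup\Omega$, with nonzero entries that are jointly continuous given $\Omega$. Then (P0) recovers $\vx$ with probability at least $1-N^{-s}$.
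\item Suppose that~\eqref{eq:B} holds with $\kappa=d$. Let $\zeta_i$, $i\in T$, be independent random variables of modulus one and mean zero. Then, with probability at least $1-N^{-s}$, BP recovers \emph{every} $\vx$ that vanishes outside $T\cup\Omega$ and has $x_i/|x_i|=\zeta_i$ for $i\in T$.
\end{enumerate}
Both statements remain true if~\eqref{eq:B} is replaced by
\begin{equation}\label{eq:Balt}
n_b\norm{\bB}^2\log N\le cN_b\qquad\text{and}\qquad ds\log N\le c.
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

Theorem~\ref{thm:main} contains Theorem~\ref{thm:old} up to the values of the constants. Conditions~\eqref{eq:oldA} and~\eqref{eq:oldB} imply the first and third inequalities in~\eqref{eq:A}, and they bound $n_ad^2s\log N$ and $n_bb^2s\log N$ by constants. Condition~\eqref{eq:oldBP} does the same for $n_bd^2s\log N$. Finally, $n_b\kappa^2s\log N\le c^2$ implies~\eqref{eq:B} when $c\le1/2$. Note that our statement for (P0) no longer requires $n_b<d^{-2}/2$. The alternative~\eqref{eq:Balt} covers the regime of~\cite{TroppNorms,CP}, now with arbitrary coefficients on $\Omega$.

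To see the gain, fix $N/M$ and $s$. Let $d=O(1/\sqrt M)$ and $a=O((\log N)/M)$, and let $N_a$ and $N_b$ be of order $M$. Theorem~\ref{thm:main} then guarantees recovery by BP with
\[
n_a=\Theta(M/\log N)\qquad\text{and}\qquad n_b=\Theta(M).
\]
Condition~\eqref{eq:oldBP} allows only $n_b=O(M/\log N)$ when $d$ is of order $1/\sqrt M$. The improvement is already present for two mutually unbiased ONBs.

If the support is random in both sub-dictionaries, both parts can have linear size.

\begin{cor}\label{cor:random}
Let $\bD=[\bA\ \bB]$ have coherence $d>0$, where $\bA$ may be empty. Let $S$ be the union of a random $n_a$-subset of $\bA$ and a random $n_b$-subset of $\bB$, with $n_a\le N_a/8$ and $n_b\le N_b/8$. Suppose that $n=n_a+n_b\ge1$ satisfies
\[
nd^2\log(eN/n)\le c.
\]
Then, with probability at least $1-4e^{-c/d}$, the following holds for all $\vx\in\C^N$. Every BP solution $\hat\vx$ for $\vy=\bD\vx$ obeys $\norm{\hat\vx-\vx}_1\le8\norm{\vx_{S^c}}_1$. In particular, BP recovers every vector supported on $S$.
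\end{cor}
\begin{IEEEproof}
Apply Theorem~\ref{thm:ur} with $T=\emptyset$ and $t=1/32$ to each nonempty part of $S$. By~\eqref{eq:numu} and the monotonicity of $x\log(eN/x)$ on $(0,N]$, we have $C\eta\le1/32$ for small $c$. With the stated probability, therefore, $\norm{\vv_S}_1\le\frac38\norm{\vv}_1$ on $\ker\bD$. For $\vv=\hat\vx-\vx$, the inequality $\norm{\hat\vx}_1\le\norm{\vx}_1$ gives $2\norm{\vx_{S^c}}_1\ge\norm{\vv_{S^c}}_1-\norm{\vv_S}_1\ge\norm{\vv}_1/4$.
\end{IEEEproof}

For $d=O(1/\sqrt M)$, the corollary admits $n$ of order $M/\log(eN/M)$, the order familiar from Gaussian matrices. It applies to spikes and sines, to unions of mutually unbiased bases, and to all equiangular tight frames. At bounded redundancy the order is optimal, because no method recovers all vectors on more than $M$ columns.

We finish with two examples showing that the prescribed part must be treated differently. Let $M$ be a power of two, let $\bA$ be the identity, and let $\bB$ be the unitary Fourier matrix with columns $\mathbf f_k$, $k\in\mathbb Z_M$. Then $a=b=0$ and $d=1/\sqrt M$. For a divisor $L$ of $M$, let $T$ be the Dirac comb formed by the multiples of $L$ (cf.~\cite{DS}), so that $n_a=M/L$. The frequencies split into $M/L$ cosets $Q_r=r+(M/L)\mathbb Z_M$ of size $L$. Summing a geometric series shows that $\sum_{k\in Q_r}\mathbf f_k$ is supported on $T$, and that it equals $(L/\sqrt M)\one_T$ for $r=0$.

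\emph{The phases on $T$ cannot be arbitrary.} The signal $\one_T$ has a representation in $\bB$ of $\ell_1$-norm $\sqrt M$. Hence, as soon as $n_a>\sqrt M$, BP fails for every $\vx$ whose part in $\bA$ is $\one_T$.

\emph{The factor $\log N$ in~\eqref{eq:A} cannot be reduced in order.} Fix $p=n_b/M$ to be an arbitrarily small negative power of two. Let $L$ be the largest power of two not exceeding $(\log M)/(2\log(1/p))$. Then $n_ad^2\log N\le5\log(1/p)$ for large $M$. By fact F6 of Appendix~\ref{app:tools}, the probability that $\Omega$ contains no coset is at most
\[
2(1-p^L)^{M/L}\le2e^{-\sqrt M/L}\to0.
\]
If $\Omega$ contains a coset, some nonzero $\vv\in\ker\bD$ is supported in $T\cup\Omega$. Then (P0) fails for every $\vx$ with support $T\cup\Omega$, since a multiple of $\vv$ cancels an entry of $\vx$. The conclusion for BP fails as well. Choose the sign of $\vv$ so that $\re\vzeta^H\vv_T\le0$, and take $\vx_\Omega=-\vv_\Omega$. Then $\norm{\vx+\epsilon\vv}_1<\norm{\vx}_1$ for small $\epsilon>0$.

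\section{Conclusion}

On random supports, coherence of order $1/\sqrt M$ suffices for BP to reach the sparsity order of Gaussian matrices, whatever the coefficients are. For a pair of general signal sets, the factor $\log N$ and the random phases are needed only on the part of the support that is not randomized. Two questions remain open. We do not obtain the sharp constants observed in~\cite{Monajemi}. Also, Proposition~\ref{prop:opt} shows that the factor $\log(eN/n)$ is necessary for the uncertainty relation, but we have not shown this for exact recovery by BP when $N/M\to\infty$.

\appendices

\section{Proof of Lemma~\ref{lem:width}}\label{app:width}

The standard facts F1--F6 are stated in Appendix~\ref{app:tools}.

The proof uses $\tau$ and $\nu$ only as upper bounds. We may therefore replace $\tau$ by $\tau+\epsilon$ and $\nu$ by $\max\{\nu,\tau+\epsilon\}$, and let $\epsilon\downarrow0$ at the end. Since $\log(eN/m)\le2\log N$, this changes only $C$. So assume $0<\tau\le\nu$.

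Suppose that $\vz-\vg$ lies in the range of $\bG$ and that $\vz_T=\mathbf 0$. Then $\vg^H\vv=\vz^H\vv$ for $\vv\in\ker\bD$, and so
\begin{equation}\label{eq:dual}
F(\vg):=\max_{\vv\in\cK}|\vg^H\vv|\le\norm{\vz}_\infty.
\end{equation}
We construct such a $\vz$ with small entries on an event of probability at least $5/8$.

\subsection{Slowing Down One Set of Coordinates}

Let $f(x)=1/\max\{1,x\}$. For $\Lambda\subset[N]$ and $\bX\in\C^{N\times N}$ define
\[
\Phi_\Lambda\bX=\bX-\bG_{\cdot,\Lambda}\,f(\bG_{\Lambda,\Lambda})\,\bX_{\Lambda,\cdot},
\]
where $f$ acts on the eigenvalues and $\Phi_\emptyset\bX=\bX$. If $\norm{\bX_{\Lambda,\cdot}}\le1$, then $\bX'=\Phi_\Lambda\bX$ satisfies
\begin{align}
\norm{\bX'_{\Lambda,\cdot}}&\le1,\label{eq:c1}\\
\norm{\bX'_{j,\cdot}}_2&\le\norm{\bH_{j,\Lambda}}_2&&(j\in\Lambda),\label{eq:c2}\\
\norm{\bX'_{j,\cdot}}_2&\le\norm{\bX_{j,\cdot}}_2+\norm{\bH_{j,\Lambda}}_2&&(j\notin\Lambda).\label{eq:c3}
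\end{align}
Indeed, $1-xf(x)=[1-x]^+$ gives $\bX'_{\Lambda,\cdot}=\bR\bX_{\Lambda,\cdot}$ with $\bR=[\bI-\bG_{\Lambda,\Lambda}]^+$. Since $\bG_{\Lambda,\Lambda}$ is positive semidefinite, $\norm{\bR}\le1$, which proves~\eqref{eq:c1}. The scalar inequality $([1-x]^+)^2\le(x-1)^2$ gives $\bR^2\preceq(\bH_{\Lambda,\Lambda})^2$. Comparing diagonal entries yields $\norm{\bR_{j,\cdot}}_2\le\norm{\bH_{j,\Lambda}}_2$, which proves~\eqref{eq:c2}. Finally,~\eqref{eq:c3} holds because $\norm{f(\bG_{\Lambda,\Lambda})}\le1$ and $\bG_{j,\Lambda}=\bH_{j,\Lambda}$ for $j\notin\Lambda$.

\subsection{Slowing Down a Chain of Sets}

Let $K\ge1$ be the largest integer with $2^{1-K}\nu\ge\tau$, and put
\[
m_k=16^{1-k}m,\qquad\sigma_k=2^{3-k}\nu.
\]
Maximality of $K$ gives $\sigma_K<8\tau$. Call a chain $T^c=S_0\supset S_1\supset\dots\supset S_K$ \emph{admissible} if $|S_k|\le m_k$ for $1\le k\le K$. To each admissible chain we attach a matrix $\bX$ with three properties, where $\bP_U$ is the coordinate projection onto $U$:
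\begin{enumerate}
\item[(a)] the columns of $\bX-\bP_U$ lie in the range of $\bG$;
\item[(b)] $\bX_{T,\cdot}=\mathbf 0$;
\item[(c)] $\norm{\bX_{j,\cdot}}_2\le\sigma_k$ for all $j\in S_k$ and $0\le k\le K$.
\end{enumerate}

Set $\Lambda_0=T\cup U\cup S_1$ and $\Lambda_k=T\cup S_k$ for $1\le k\le K$. These sets decrease and contain $T$. Define
\[
\bY=\Phi_{\Lambda_K}\cdots\Phi_{\Lambda_1}\Phi_{\Lambda_0}\bP_U,\qquad\bX=\bY-\bG_{\cdot,T}\bG_{T,T}^{-1}\bY_{T,\cdot},
\]
with $\bX=\bY$ if $T$ is empty. Properties (a) and (b) are immediate.

We verify (c). By~\eqref{eq:c1} and the nesting, the norm hypothesis of~\eqref{eq:c1}--\eqref{eq:c3} holds at every step, and $\norm{\bY_{T,\cdot}}\le1$. For $k\ge1$, the definition of $\nu_m$ gives $\varphi(m_k)\le\nu(m_k/m)^{1/4}=2^{1-k}\nu$; if $m_k<1$, the left side is zero. Hence, for $j\notin T$, we have $\norm{\bH_{j,\Lambda_0}}_2\le\tau+2\nu$ and $\norm{\bH_{j,\Lambda_k}}_2\le\tau+2^{1-k}\nu$. As $\tau\le2^{1-K}\nu$, it follows that
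\[
\norm{\bH_{j,\Lambda_k}}_2\le2^{2-k}\nu\qquad(j\notin T,\ 0\le k\le K).
\]
Let $j\in S_k$. Directly after $\Phi_{\Lambda_k}$ is applied, row $j$ has norm at most $2^{2-k}\nu$. This follows from~\eqref{eq:c2}, unless $k=0$ and $j\notin\Lambda_0$. In that case it follows from~\eqref{eq:c3}, because row $j$ of $\bP_U$ is zero. Each later map $\Phi_{\Lambda_l}$ increases the norm by at most $2^{2-l}\nu$. Passing from $\bY$ to $\bX$ increases it by at most $\norm{\bG_{j,T}\bG_{T,T}^{-1}}_2\le\tau\le2^{1-K}\nu$. The total is at most $\sum_{l=k}^{K+1}2^{2-l}\nu<\sigma_k$, which proves (c).

\subsection{The Random Walk}

Put $q_0=m/(8N)$, $q_k=1/32$ for $1\le k<K$, and $q_K=1/m$. Define levels by
\[
\lambda_0=0,\qquad\lambda_{k+1}=\lambda_k+2\sigma_k\sqrt{\log(4/q_k)}\qquad(0\le k\le K).
\]
They increase strictly, and
\begin{equation}\label{eq:level}
\lambda_{K+1}\le16\nu\sqrt{\log(32N/m)}+16\nu\sqrt{\log128}+16\tau\sqrt{\log(4m)}.
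\end{equation}

Let $\vw(t)$ be a standard Brownian motion in $\R^N$, and realize $\vg$ as $\bP_U\vw(1)$. Define a process by $\vz(0)=\mathbf 0$ and $\mathrm d\vz(t)=\bX(t)\,\mathrm d\vw(t)$. Here
\[
S_k(t)=\Bigl\{j\notin T:\max_{r\le t}|z_j(r)|\ge\lambda_k\Bigr\}\qquad(0\le k\le K+1),
\]
and $\bX(t)$ is the matrix attached to the chain $S_0(t)\supset\dots\supset S_K(t)$. The process is stopped at $\theta$, the minimum of $1$ and the first time at which this chain is not admissible.

The sets only grow, so they change at most $N(K+1)$ times. Between changes $\bX(t)$ is constant. Thus $\vz$ is defined recursively along finitely many hitting times, and it is a continuous martingale. By (a) and (b), $\vz(\theta)-\bP_U\vw(\theta)$ lies in the range of $\bG$, and $\vz_T(\theta)=\mathbf 0$.

Fix $j\notin T$ and $0\le k\le K$. Let $r$ be the time at which $j$ enters $S_k$, and condition on the past up to $r$, on the event $r\le\theta$. By continuity, $|z_j(r)|=\lambda_k$. By (c), the real and imaginary parts of $z_j(t)-z_j(r)$, $r\le t\le\theta$, are martingales of quadratic variation at most $\sigma_k^2$. For $j$ to enter $S_{k+1}$, one of them must reach $(\lambda_{k+1}-\lambda_k)/\sqrt2$ in modulus. By F1, this has conditional probability at most
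\[
4\exp\Bigl(-\frac{(\lambda_{k+1}-\lambda_k)^2}{4\sigma_k^2}\Bigr)=q_k.
\]
Summing over $j$ gives $\E|S_{k+1}(\theta)|\le q_k\E|S_k(\theta)|$. Consequently,
\[
\E|S_k(\theta)|\le\frac m8\,32^{1-k}=2^{-k-2}m_k\quad(1\le k\le K),\qquad\E|S_{K+1}(\theta)|\le\frac18.
\]
By Markov's inequality, with probability at least $1-\frac14-\frac18=\frac58$ the chain at time $\theta$ is admissible and $S_{K+1}(\theta)$ is empty. On this event $\theta=1$ and $\norm{\vz(1)}_\infty<\lambda_{K+1}$. By~\eqref{eq:dual}, the median of $F(\vg)$ is at most $\lambda_{K+1}$.

\subsection{From the Median to the Mean}

The set $\cK$ is invariant under multiplication by scalars of modulus one. Hence $F(\vg)=\max_{\vv\in\cK}\sum_{i\in U}g_i\re v_i$, which is Lipschitz with constant $L=\max_{\vv\in\cK}\norm{\re\vv_U}_2$. Also, $F(\vg)$ dominates the modulus of a centered Gaussian variable of variance $L^2$, so its median is at least $0.67L$. Integrating the tail bound F2 gives
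\[
\E F(\vg)\le\lambda_{K+1}+\sqrt{\pi/2}\,L\le3\lambda_{K+1}.
\]
Together with~\eqref{eq:level}, this proves the lemma.

\section{Proof of Theorem~\ref{thm:ur}}\label{app:ur}

\subsection{Bound on the Entries of Kernel Vectors}

Let $\vv\in\ker\bD$. The rows of $\bG\vv=\mathbf 0$ indexed by $T$ give
\begin{equation}\label{eq:vT}
\vv_T=-\sum_{j\notin T}\bG_{T,T}^{-1}\bG_{T,j}\,v_j.
\end{equation}
In particular, $\cK$ is compact. Substituting~\eqref{eq:vT} into row $i\notin T$ yields
\[
v_i=\sum_{j\notin T}\bigl(\bG_{i,T}\bG_{T,T}^{-1}\bG_{T,j}-\bH_{i,j}\bigr)v_j.
\]
Each coefficient has modulus at most $\tau^2+\mu=\beta$. This proves the first assertion.

\subsection{Bound on the Mean}

Let $\delta_i$, $i\in J$, be independent Bernoulli variables of mean $p$, and let $U=\{i:\delta_i=1\}$. Let $g_i,g_i'$ be further independent standard Gaussian variables. Since $\sum_{i\in J}|v_i|\le1$ on $\cK$, fact F3 gives
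\[
\E Z(U)\le p+\sqrt{2\pi}\,\E\max_{\vv\in\cK}\sum_{i\in U}g_i|v_i|.
\]
We have $\bigl||v_i|-|v_i'|\bigr|\le|v_i-v_i'|$. So F4, applied for fixed $U$, allows us to replace $g_i|v_i|$ by $g_i\re v_i+g_i'\im v_i$. Therefore
\begin{equation}\label{eq:mean}
\E Z(U)\le p+2\sqrt{2\pi}\,\E\max_{\vv\in\cK}\Bigl|\sum_{i\in U}g_iv_i\Bigr|.
\end{equation}
Put $\omega=\max_{j\notin T}\norm{\bH_{j,U}}_2$. We apply Lemma~\ref{lem:width}, conditionally on $U$, in two ways.

First take $m=n$ and $\nu=\nu_n+\omega$. Splitting $U$ into sets of size at most $n$ shows that $\omega^2\le(1+|U|/n)\varphi(n)^2$. Since $\E|U|=n$ and $\varphi(n)\le\nu_n$, we obtain $\E\nu\le(1+\sqrt2)\nu_n$.

Next take $m=1$ and $\nu=\mu+\omega$, noting that $\nu_1=\mu$. If $\mu=0$, then $\nu=0$. Otherwise, the inequality $e^x\le1+(e-1)x$ on $[0,1]$ gives
\[
\E e^{\omega^2/\mu^2}\le\sum_{j\notin T}\prod_{i\in J}\Bigl(1+(e-1)p\frac{|\bH_{j,i}|^2}{\mu^2}\Bigr)\le Ne^{2ph^2/\mu^2}.
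\]
By Jensen's inequality, $\E\omega^2\le\mu^2\log N+2ph^2$. Thus $\E\nu\le2\mu\sqrt{\log N}+h\sqrt{2p}$.

Inserting the better of the two resulting bounds into~\eqref{eq:mean} gives $\E Z(U)\le p+C\eta$.

\subsection{Concentration}

Let $\vv\in\cK$ attain $Z(U)$. For $i\in U$ we have $0\le Z(U)-Z(U\setminus\{i\})\le|v_i|\le\beta$. These differences sum to at most $Z(U)$. Hence F5 applies to $Z/\beta$. Since $\E Z(U)\le1$ and $t\le1$, it gives
\[
\Prob\{Z(U)\ge\E Z(U)+t\}\le\exp\bigl(-t^2/(3\beta)\bigr).
\]
The function $Z$ increases under inclusion. So F6 transfers this bound from $U$ to $\Omega$ at the cost of a factor $2$, which proves~\eqref{eq:ur}.

\section{Theorem~\ref{thm:ur} Applied to Subsampled Unitary Matrices}\label{app:unitary}

Fix $\rho\ge1$, $\gamma_0>0$, and $s\ge1$. Let $\bV$ be an $N\times N$ unitary matrix with entries of modulus at most $\rho/\sqrt N$. Keep a random $M$-subset of its rows, where $\gamma=M/N\ge\gamma_0$. Let $\Omega$ be an independent random $n$-subset of $[N]$, and let $T=\emptyset$. We show that $Z(\Omega)\le1/3$ with probability at least $1-N^{-s}$ for large $N$, provided $p=n/N$ is below a constant depending only on $\rho$ and $\gamma_0$.

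Adding rows can only decrease $Z$. By F6 we may thus select the rows by independent Bernoulli variables $\xi_k$ of mean $\gamma$, at the cost of a factor $2$. Scale the selected rows by $\gamma^{-1/2}$, which does not change the kernel. For a unit vector $\vu$,
\[
\bH_{j,\cdot}\vu=\gamma^{-1}\sum_k(\xi_k-\gamma)\overline{\bV_{k,j}}\,(\bV\vu)_k.
\]
By F1, its real part exceeds $x>0$ with probability at most $\exp(-2x^2\gamma^2N/\rho^2)$.

The unit sphere of $\C^l$ has a $\frac12$-net of at most $25^l$ points, and the norm of a linear functional is at most twice its largest real part on the net. Take a union bound over $j$ and $l$, the at most $(eN/l)^l$ supports of size $l$, and the nets. With probability at least $1-N^{-s-1}$,
\[
\varphi(l)^2\le\frac{2\rho^2}{\gamma^2N}\Bigl(l\log\frac{25eN}l+(s+3)\log N\Bigr)\qquad\text{for all }l\in[N].
\]
The function $\sqrt l\,\log(25eN/l)$ increases on $[1,N]$. On this event, therefore,
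\[
\eta^2\le2\rho^2\gamma^{-2}p\log^2(25e/p)+o(1),\qquad\beta=O\bigl(\sqrt{(\log N)/N}\bigr).
\]
Theorem~\ref{thm:ur} with $t=1/6$ proves the claim.

\section{Proof of Proposition~\ref{prop:opt}}\label{app:opt}

We adapt the packing argument of~\cite{FPRU}. Among the $n$-subsets with $Z(\Omega)\le1/4$, choose a maximal family $\mathcal F$ with pairwise intersections of size at most $n/2$. A random $n$-subset meets a fixed one in more than $n/2$ points with probability at most $2^n(n/N)^{n/2}$. By maximality,
\[
|\mathcal F|\ge\tfrac12\bigl(N/(4n)\bigr)^{n/2}.
\]
For distinct $\Omega,\Omega'\in\mathcal F$ and $\vv\in\ker\bD$,
\[
\norm{\one_\Omega-\one_{\Omega'}+\vv}_1\ge\norm{\one_\Omega-\one_{\Omega'}}_1+\norm{\vv}_1-2\norm{\vv_{\Omega\cup\Omega'}}_1\ge n.
\]
Give the range of $\bD$ the norm $\vy\mapsto\min\{\norm{\vz}_1:\bD\vz=\vy\}$. The points $\bD\one_\Omega$, $\Omega\in\mathcal F$, lie in the ball of radius $n$ and are at mutual distance at least $n$. The space has real dimension at most $2M$, so a comparison of volumes gives $|\mathcal F|\le3^{2M}$. Hence $n\log(N/(4n))\le4M\log3+2\log2\le6M$.

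\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{A Common Estimate}

Note that $N>N_b\ge4$, and that $a\le d\le\sqrt c\le1/4$ for small $c$. Under~\eqref{eq:Balt} we set $\kappa=d$, so the second inequality of~\eqref{eq:B} holds in every case.

Let $T'$ be either $T$, or $T$ together with one further column of $\bA$. By Ger\v{s}gorin's theorem, the eigenvalues of $\bG_{T',T'}$ are at least $1-n_aa\ge1/4$. Consider any sub-dictionary that contains $T'$ and $\bB$, and whose columns outside $T'$ have coherence at most $\kappa$. Apply Theorem~\ref{thm:ur} to it, with prescribed set $T'$ and with $J$ indexing $\bB$.

We have $\tau\le4d\sqrt{n_a+1}$, and hence
\begin{equation}\label{eq:tau}
\tau^2s\log N\le32c,\qquad\beta\min\{n_b,s\log N\}\le33c.
\end{equation}
Moreover, $\eta\le8\sqrt c$. Under~\eqref{eq:B} this follows from~\eqref{eq:numu}, and under~\eqref{eq:Balt} from $h\le\norm{\bB}$.

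If $n_b\le s\log N$ or $\beta=0$, then $Z(\Omega)\le n_b\beta\le33c$ always. Otherwise we use~\eqref{eq:ur} with $p\le1/4$, $C\eta\le1/16$, $t=1/16$, and $1/\beta\ge(s\log N)/(33c)$. In both cases, for sufficiently small $c$,
\begin{equation}\label{eq:good}
\beta\le\tfrac18\qquad\text{and}\qquad\Prob\{Z(\Omega)>\tfrac38\}\le N^{-s-1}.
\end{equation}

\subsection{Recovery by (P0)}

Use~\eqref{eq:good} for the sub-dictionaries $[\bD_{T'}\ \bB]$, for which $\mu=b$. There are at most $N$ choices of $T'$. So with probability at least $1-N^{-s}$ we have $Z(\Omega)\le3/8$ for all of them. Fix such an $\Omega$ and put $S=T\cup\Omega$.

We claim that $\bD_{S\cup\{j\}}$ has independent columns for every $j\notin S$. Let $\vv\in\ker\bD$ be supported in $S\cup\{j\}$. If $j$ belongs to $\bA$, the choice $T'=T\cup\{j\}$ gives
\[
\norm{\vv_J}_1=\norm{\vv_\Omega}_1\le\tfrac38\norm{\vv_J}_1.
\]
If $j$ belongs to $\bB$, the choice $T'=T$ gives
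\[
\norm{\vv_J}_1=\norm{\vv_\Omega}_1+|v_j|\le(\tfrac38+\tfrac18)\norm{\vv_J}_1.
\]
In both cases $\vv_J=\mathbf 0$. Since $\bD_{T'}$ has independent columns, $\vv=\mathbf 0$, as claimed.

Now let $S'\ne S$ with $|S'|\le|S|$. If the span of $\bD_{S'}$ contained that of $\bD_S$, the two spans would be equal and $|S'|=|S|$. A column in $S'\setminus S$ would then contradict the claim. So the vectors $\vx_S$ for which $\bD_S\vx_S$ lies in the span of $\bD_{S'}$ form a proper subspace. A jointly continuous $\vx_S$ avoids these finitely many subspaces almost surely. As $\bD_S$ is injective, (P0) then recovers $\vx$. This genericity argument is the usual one; cf.~\cite{CR,TroppCond}.

\subsection{Recovery by BP}

Use~\eqref{eq:good} for the whole dictionary with $T'=T$, for which $\mu\le d$. By F1, applied to real and imaginary parts, and by~\eqref{eq:tau},
\[
\Prob\Bigl\{\max_{j\notin T}|\vzeta^H\bG_{T,T}^{-1}\bG_{T,j}|\ge\tfrac14\Bigr\}\le4N\exp\Bigl(-\frac{s\log N}{2048c}\Bigr)\le N^{-s-1}
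\]
for small $c$. So with probability at least $1-N^{-s}$, this maximum is below $1/4$ and $Z(\Omega)\le3/8$.

On this event, let $\vv\in\ker\bD$ be nonzero. By~\eqref{eq:vT}, we have $\vv_{T^c}\ne\mathbf 0$ and $|\vzeta^H\vv_T|<\norm{\vv_{T^c}}_1/4$. Every $\vx$ as in the theorem therefore satisfies
\[
\norm{\vx+\vv}_1-\norm{\vx}_1\ge\re\vzeta^H\vv_T+\norm{\vv_{T^c}}_1-2\norm{\vv_\Omega}_1>\Bigl(-\frac14+1-\frac34\Bigr)\norm{\vv_{T^c}}_1=0.
\]
Hence BP recovers $\vx$.

\section{Prior Art: Probabilistic Tools}\label{app:tools}

\emph{F1 (Exponential inequalities~\cite[Thm.~2.8]{BLM},~\cite[Ch.~IV]{RY}).} A sum of independent centered real variables, with values in intervals of lengths $l_i$, is at least $x>0$ with probability at most $\exp(-2x^2/\sum_il_i^2)$. A continuous real martingale that starts at zero and has quadratic variation at most $\sigma^2$ reaches modulus $x$ with probability at most $2\exp(-x^2/(2\sigma^2))$.

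\emph{F2 (Gaussian concentration~\cite[Ch.~10]{BLM}).} An $L$-Lipschitz function of a standard Gaussian vector exceeds its median by more than $x>0$ with probability at most $\exp(-x^2/(2L^2))$.

\emph{F3 (Symmetrization~\cite[Chs.~4, 6]{LT}).} Let $\delta_i$ be Bernoulli variables of mean $p$, let $\epsilon_i$ be uniform signs, and let $g_i$ be standard Gaussian variables, all independent. For $\vu$ ranging over a bounded set of real vectors,
\[
\E\sup_{\vu}\sum_i(\delta_i-p)u_i\le2\E\sup_{\vu}\sum_i\epsilon_i\delta_iu_i\le\sqrt{2\pi}\,\E\sup_{\vu}\sum_ig_i\delta_iu_i.
\]

\emph{F4 (Sudakov--Fernique~\cite[Sec.~7.2]{Ver}).} If two centered separable Gaussian processes satisfy $\E(X_u-X_v)^2\le\E(Y_u-Y_v)^2$ for all $u,v$, then $\E\sup_uX_u\le\E\sup_uY_u$.

\emph{F5 (Self-bounding functions~\cite[Thm.~6.12]{BLM}).} Let $\psi\ge0$ be a function on the subsets of a finite set. Suppose that, for every $U$, the differences $\psi(U)-\psi(U\setminus\{i\})$ lie in $[0,1]$ and sum over $i$ to at most $\psi(U)$. If the elements of $U$ are selected independently, then for $x>0$,
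\[
\Prob\{\psi(U)\ge\E\psi(U)+x\}\le\exp\Bigl(-\frac{x^2}{2\E\psi(U)+2x/3}\Bigr).
\]

\emph{F6 (Fixed-size and independent sampling; see, e.g.,~\cite{CP,RS}).} Let $\mathcal E$ be a family of subsets of $J$ that is closed under supersets, or closed under subsets. Let $\Omega$ be a random $n$-subset of $J$, and let $U$ contain each element independently with probability $n/|J|$. Then $\Prob\{\Omega\in\mathcal E\}\le2\Prob\{U\in\mathcal E\}$. Indeed, $\Prob\{U\in\mathcal E\mid|U|=k\}$ is monotone in $k$, and a binomial variable with integer mean $n$ has median $n$.

\end{document}
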